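\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Pure connection action for general relativity with vanishing cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from Plebanski's formulation a gauge- and diffeomorphism-invariant action for general relativity with $\Lambda=0$ whose only field is an SO(3,$\mathbb{C}$) connection. The action is given in closed form and describes the generic vacuum solution, with Petrov type D among the exceptions. It belongs to a family of pure connection actions that is holomorphic in $\Lambda$. We also show that its symplectic structure and constraints are Ashtekar's.
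\end{abstract}

\maketitle

\section{Introduction}

Krasnov's action~\cite{Krasnov} describes complex general relativity in terms of an SO(3,$\mathbb{C}$) connection alone, but it is proportional to $1/\Lambda$. Celada, Gonz\'alez, and Montesinos~\cite{CGM} obtained it by removing the auxiliary fields of Plebanski's action one at a time. Their last step requires $\Lambda\neq0$, and they left open the problem of a pure connection formulation for $\Lambda=0$. Here we construct one. The obstacle is that a constant rescaling of a Ricci-flat metric gives another Ricci-flat metric with the same spin connection, so this connection cannot determine the other fields. We therefore use a different connection, obtained by shifting the self-dual spin connection along a null internal direction selected by the Weyl curvature. The shift can be inverted exactly, and after it every other field can be integrated out. The resulting Lagrangian, Eq.~(\ref{pure}), is an algebraic function of the curvature and its first covariant derivative. We determine which solutions it describes, extend it to small $\Lambda$, and show that it has the two degrees of freedom of the Ashtekar formalism.

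The restriction to $\Lambda\neq0$ goes back to Eddington's affine action~\cite{Eddington}. Starting from the 2-form formulation~\cite{Plebanski,CDJM}, Capovilla, Dell, and Jacobson (CDJ) found an action for $\Lambda=0$ that contains the self-dual connection and one scalar density~\cite{CDJ1,CDJ2}. The density is a Lagrange multiplier and cannot be found from its own equation. Later work met the same difficulty. The actions of Gonz\'alez and Montesinos~\cite{GM} reduce to pure connection actions for $\Lambda\neq0$, and Mitsou's real action with Immirzi parameter~\cite{Mitsou} also requires $\Lambda\neq0$. A recent account of the chiral formulations is Ref.~\cite{Shaw}.

Other approaches reach $\Lambda=0$ by changing the setting. The unimodular actions of Gielen and Nash~\cite{GN} and Smirnov~\cite{Smirnov} include Ricci-flat solutions, but they contain a background volume form or a 3-form field, and $\Lambda$ is an arbitrary integration constant. Bell and Sloan~\cite{BS} remove the scale from first-order gravity and obtain an action-dependent variational principle of Herglotz type. To our knowledge, no ordinary local action for an SO(3,$\mathbb{C}$) connection alone has been given for $\Lambda=0$.

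The idea of turning a multiplier into an auxiliary field by a change of variables has a precedent. A redefinition of Plebanski's 2-forms leads in this way to the $BF$-type action of Herfray and Krasnov~\cite{HK,Kredef,Mitsou}. That redefinition leaves the connection unchanged, and so it does not avoid the scaling obstacle.

\section{From Plebanski to the pure connection action}\label{sec:derivation}

In the conventions of Ref.~\cite{CGM}, Plebanski's action is
\begin{equation}\label{pleb}
S=\int\Big[\Sigma_i\wedge F^i-\frac12X_{ij}\Sigma^i\wedge\Sigma^j-\rho\Tr\Psi\Big].
\end{equation}
Here $F^i=dA^i+\frac12\varepsilon^i{}_{jk}A^j\wedge A^k$ is the curvature of an SO(3,$\mathbb{C}$) connection $A$, the $\Sigma^i$ are 2-forms, $\rho$ is a 4-form, $\Psi$ is a symmetric $3\times3$ matrix, and $X_{ij}:=\Psi_{ij}+(\Lambda/3)\delta_{ij}$. We use the complex bilinear dot and cross products for internal vectors, so that the covariant derivative is $D=d+A\times{}$. We identify a 4-form with its coefficient in front of $d^4x$. All statements in this section are local, and variations have compact support.

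The field equations are
\begin{equation}\label{plebeq}
\begin{aligned}
F&=X\Sigma,& D\Sigma&=0,\\
\Sigma^i\wedge\Sigma^j&=-2\rho\,\delta^{ij},&\quad \Tr\Psi&=0.
\end{aligned}
\end{equation}
For $\rho\neq0$ they say that the Urbantke metric~\cite{Urbantke} of $\Sigma$ is Einstein, with self-dual spin connection $A$ and self-dual Weyl curvature $\Psi$~\cite{Plebanski,CDJM}. We call a solution \emph{nondegenerate} if $\rho\neq0$ and $\det X\neq0$. These are also the conditions under which Krasnov's action is derived.

For $\Lambda=0$, Eqs.~(\ref{plebeq}) are invariant under
\begin{equation}\label{scaling}
(A,\Sigma,\Psi,\rho)\mapsto(A,\lambda\Sigma,\lambda^{-1}\Psi,\lambda^2\rho)
\end{equation}
for any constant $\lambda\neq0$. Hence no elimination that expresses $\Sigma$, $\Psi$, and $\rho$ in terms of $A$ can keep all the solutions, even if finitely many branches are allowed. The connection has to be changed.

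We keep $\Lambda$ arbitrary for now. As in Refs.~\cite{CDJ2,CGM}, we first substitute $\Sigma=YF$, with $Y:=X^{-1}$, and obtain
\begin{equation}\label{AY}
S=\int\Big[\frac12Y_{ij}M^{ij}-\rho\,(\Tr Y^{-1}-\Lambda)\Big],
\end{equation}
where $M^{ij}:=F^i\wedge F^j$. The equation for $Y$ is
\begin{equation}\label{MX}
M=-2\rho\,Y^{-2}.
\end{equation}
It states that $M$ is normal to the smooth hypersurface $\Tr Y^{-1}=\Lambda$, and it fixes $\rho$. We may thus drop $\rho$ and restrict $Y$ to this hypersurface.

To parametrize the hypersurface we use internal null frames $(n,m,l)$. By definition, their only nonzero scalar products are $n\cdot l=m\cdot m=1$, and they are oriented so that
\begin{equation}\label{orient}
m\times n=\ii n,\qquad n\times l=\ii m.
\end{equation}
Frame components are written $F_n:=n\cdot F$, $M_{nm}:=n\cdot Mm$, and so on. We call a direction $[n]$ a \emph{simple root} of a symmetric matrix $Y$ if
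\begin{equation}\label{root}
n\cdot n=0,\qquad n\cdot Yn=0,\qquad n\cdot Y^2n\neq0.
\end{equation}
The first two conditions define a quartic equation on the conic of null directions. They give $n\cdot Y^2n=(Y_{nm})^2$ in any frame containing $n$, and $m$ is tangent to the conic. The third condition therefore says that the root is simple. In particular, $[n]$ depends holomorphically on $Y$.

Suppose that $Y$ has a simple root. Normalize $n$ by $n\cdot Y^2n=1$ and put $m:=Yn$. Then (\ref{orient}) fixes the sign of $n$, and $l$ is determined. In this frame $Y_{nn}=Y_{nl}=0$ and $Y_{nm}=1$, so that
\begin{equation}\label{normal}
Yn=m,\quad Ym=l+vm+wn,\quad Yl=un+wm
\end{equation}
for some scalars $u,v,w$. It follows that $\det Y=u$ and
\begin{equation}\label{inverse}
Y^{-1}m=n,\quad Y^{-1}n=\frac{l-wn}{u},\quad \Tr Y^{-1}=-\frac{2w}{u}.
\end{equation}
The hypersurface is thus given by $w=-\Lambda u/2$. Conversely, any frame and any $u\neq0$ and $v$ define through (\ref{normal}) a point of the hypersurface with simple root $[n]$. The frame, $u$, and $v$ are therefore local coordinates on it, and (\ref{AY}) becomes
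\begin{equation}\label{S1}
S_1=\int\Big[M_{lm}+\frac u2(M_{nn}-\Lambda M_{nm})+\frac v2M_{mm}\Big].
\end{equation}
On solutions, Eqs.~(\ref{MX}) and (\ref{inverse}) give
\begin{equation}\label{rho}
\rho=-\tfrac12\,uM_{nm}.
\end{equation}
Nondegeneracy now means $u\neq0$ and $M_{nm}\neq0$.

The next step is the change of connection. Fix a constant $\kappa\neq0$ and define
\begin{equation}\label{shift}
\cA:=A-\kappa\,n\times Dn.
\end{equation}
Let $\cD$ and $\cF$ be the covariant derivative and the curvature of $\cA$, and let $\cM^{ij}:=\cF^i\wedge\cF^j$. Since $n$ is null, $Dn$ lies in the span of $n$ and $m$, and so $n\times Dn$ is parallel to $n$. Consequently $\cD n=Dn$, and the inverse of (\ref{shift}) is
\begin{equation}\label{unshift}
A=\cA+\kappa\,n\times\cD n.
\end{equation}
With the frame treated as an independent field, this change of variables is local and has a local inverse. It therefore preserves the critical points.

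To rewrite $S_1$, introduce connection 1-forms $\beta,\theta,\chi$ in the manner of Newman and Penrose~\cite{NP},
\begin{equation}\label{forms}
\cD n=\beta n+\theta m,\qquad \cD m=-\chi n-\theta l.
\end{equation}
The $m$ components of $\cD^2n=\cF\times n$ and of $\cD\cF=0$ are
\begin{align}
d\theta-\beta\wedge\theta&=-\ii\cF_n,\label{structure}\\
d\cF_m&=-\chi\wedge\cF_n-\theta\wedge\cF_l.\label{bianchi}
\end{align}
Equation (\ref{unshift}) reads $A=\cA-\ii\kappa\theta n$. The term of $F$ quadratic in the shift vanishes, and hence
\begin{equation}\label{Fshift}
F=\cF-\ii\kappa\,(d\theta+\beta\wedge\theta)\,n.
\end{equation}
Thus $F_n=\cF_n$ and $F_m=\cF_m$, and only the first term of (\ref{S1}) changes. Equations (\ref{structure}) and (\ref{bianchi}) give, respectively,
\begin{align*}
d\theta+\beta\wedge\theta&=2d\theta+\ii\cF_n,\\
d\theta\wedge\cF_m&=d(\theta\wedge\cF_m)-\theta\wedge\chi\wedge\cF_n.
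\end{align*}
Together they imply
\begin{equation}\label{key}
-\ii(d\theta+\beta\wedge\theta)\wedge\cF_m=R-2\ii\,d(\theta\wedge\cF_m),
\end{equation}
where
\begin{align}
R&:=\cF_n\wedge(\cF_m+2\ii\,\theta\wedge\chi)\nonumber\\
&\phantom{:}=\cF_n\wedge\big(\cF_m-\varepsilon_{ijk}m^i\,\cD m^j\wedge\cD m^k\big).\label{R}
\end{align}
The shift leaves $\theta$ unchanged and replaces $\chi$ by $\chi+\kappa\theta$, so $R$ can be computed with either connection. After discarding the exact form, $S_1$ becomes
\begin{equation}\label{S2}
S_2=\int\Big[\cM_{lm}+\kappa R+\frac u2\phi_1+\frac v2\phi_2\Big],
\end{equation}
with $\phi_1:=\cM_{nn}-\Lambda\cM_{nm}$ and $\phi_2:=\cM_{mm}$. No expansion in $\kappa$ has been made.

We now set $\Lambda=0$ and remove $u$, $v$, and two of the three parameters of the frame. Let $\mu:=\cM_{nm}=M_{nm}$, which we assume nonzero. An infinitesimal rotation of the frame has the form
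\begin{equation}\label{rotation}
\delta n=xn+ym,\quad \delta m=zn-yl,\quad \delta l=-xl-zm.
\end{equation}
At $\phi_1=\phi_2=0$, and for fixed $\cM$, it produces
\begin{equation}\label{jacobian}
\begin{gathered}
\delta\phi_1=2\mu y,\qquad \delta\phi_2=2\mu z-2\cM_{lm}y,\\
\delta\mu=\mu x-\cM_{nl}y.
\end{gathered}
\end{equation}
This linear map is invertible, so $(\phi_1,\phi_2,\mu)$ can replace the frame as variables near $\phi_1=\phi_2=0$. In these variables
\[
S_2=S'[\cA,\phi_1,\phi_2,\mu]+\frac12\int(u\phi_1+v\phi_2).
\]
The equations for $u$ and $v$ set $\phi_1=\phi_2=0$. Those for $\phi_1$ and $\phi_2$ only determine the multipliers, $u=-2\,\delta S'/\delta\phi_1$ and $v=-2\,\delta S'/\delta\phi_2$. The remaining equations are exactly those of $S_3[\cA,\mu]:=S'[\cA,0,0,\mu]$.

The constraints can be solved explicitly. The conditions $\phi_1=0$ and $\mu\neq0$ say that $[n]$ is a simple root of $\cM$, and they give $\cM n=\cM_{nl}n+\mu m$. The condition $\phi_2=0$ is equivalent to $\Tr\cM=2\cM_{nl}$. Therefore
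\begin{equation}\label{frame}
n\cdot\cM^2n=\mu^2,\qquad m=\frac1\mu\Big(\cM-\frac12\Tr\cM\Big)n,
\end{equation}
with the sign of $n$ fixed by (\ref{orient}). Rescaling $\mu$ rescales $n$ by the same factor and leaves $m$ unchanged. Hence $m$ depends only on $\cM$ and on the choice of root. The scalar
\begin{equation}\label{Q}
Q:=\frac R\mu=1-\frac{\cF_n\wedge\varepsilon_{ijk}m^i\,\cD m^j\wedge\cD m^k}{\cF_n\wedge\cF_m}
\end{equation}
is then independent of $\mu$ as well. In this frame we also have $\Tr\cM^2=2\cM_{nl}^2+4\mu\cM_{lm}$, so that
\begin{equation}\label{C}
C:=\Tr\cM^2-\frac12(\Tr\cM)^2=4\mu\,\cM_{lm}.
\end{equation}
We obtain
\begin{equation}\label{S3}
S_3[\cA,\mu]=\int d^4x\,\Big(\frac{C}{4\mu}+\kappa\,Q\,\mu\Big).
\end{equation}

For $\kappa=0$ this would be the CDJ action, with multiplier $1/(4\mu)$. For $\kappa\neq0$ the equation for $\mu$ is $C=4\kappa Q\mu^2$. Let us call a connection with a chosen simple root of $\cM$ \emph{regular} if $QC\neq0$. For a regular connection the equation has the nondegenerate solution
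\begin{equation}\label{mu}
\mu=\frac{\sqrt{\kappa QC}}{2\kappa Q},
\end{equation}
with either sign of the square root. Thus $\mu$ is an auxiliary field, and it may be replaced by this value~\cite{HT}. The result is
\begin{equation}\label{pure}
S[\cA]=\int d^4x\,\sqrt{\kappa\,Q\,\Big[\Tr\cM^2-\frac12(\Tr\cM)^2\Big]}.
\end{equation}
Since $Q$ is a gauge-invariant scalar and $C$ is a gauge-invariant density of weight two, this action is gauge and diffeomorphism invariant. It contains no field other than $\cA$, and $\kappa$ only sets its normalization. Like Krasnov's Lagrangian, the integrand has finitely many branches. Here they are labeled by the root $[n]$ and by the sign in (\ref{mu}).

It remains to recover the metric. Given a regular critical point of (\ref{pure}), Eqs.~(\ref{mu}), (\ref{frame}), and (\ref{unshift}) determine $\mu$, the frame, and $A$, in that order. With the multipliers found above, these fields form a critical point of $S_1$, so that $M_{nn}=M_{mm}=0$. Applying (\ref{rotation}) to $S_1$ at fixed $A$ gives
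\begin{equation}\label{uv}
M_{lm}=0,\qquad \mu u=M_{ll},\qquad \mu v=-M_{nl}.
\end{equation}
A comparison of frame components with (\ref{normal}) shows that $\mu Y=M-\frac12\Tr M$, and hence
\begin{equation}\label{Sigma}
\Sigma^i=\frac1\mu\Big(M^{ij}-\frac12\delta^{ij}\Tr M\Big)F_j.
\end{equation}
The same components give $\det M=\mu^2M_{ll}=\mu^3u$. The condition $u\neq0$ is thus the usual condition $\det M\neq0$. Every step above is reversible, and we have proved the following statement.

\emph{For $\Lambda=0$, the map (\ref{shift}) is a one-to-one correspondence between (i) nondegenerate solutions of Plebanski's equations, together with a simple root of $\Psi^{-1}$ for which $Q\neq0$, and (ii) regular critical points of (\ref{pure}), together with their branch, for which $\det M\neq0$. Both the map and its inverse are local.}

The scaling (\ref{scaling}) is no longer an obstacle. It sends $n$ to $n/\lambda$ and multiplies $\cA-A$ by $\lambda^{-2}$, so the new connection records the scale of the metric.

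The construction extends to small $\Lambda$, because (\ref{S2}) holds for every $\Lambda$. We work on a compact region and near a regular connection. By (\ref{jacobian}) and the implicit function theorem, $\phi_1=\phi_2=0$ still determines the frame as a holomorphic function of $(\cM,\mu,\Lambda)$ for small $|\Lambda|$. The multipliers are eliminated as before. Now $m$ depends on $\mu$, so $d\mu$ enters $R$ through $\cD m^j\wedge\cD m^k$. It enters at most linearly, since $d\mu\wedge d\mu=0$. The Lagrangian therefore has the form $U+V^\alpha\partial_\alpha\mu$, where $U$ and $V^\alpha$ depend on $\mu$, $\Lambda$, and the derivatives of $\cA$ up to second order. The equation for $\mu$ is
\begin{equation}\label{muLambda}
\frac{\partial U}{\partial\mu}-\big(\partial_\alpha V^\alpha\big)_{\mu\ \mathrm{fixed}}=0,
\end{equation}
and it contains no derivative of $\mu$. At $\Lambda=0$ its left-hand side is $\kappa Q-C/(4\mu^2)$, whose derivative with respect to $\mu$ is $C/(2\mu^3)\neq0$. A second use of the implicit function theorem gives $\mu$ as a local function of $\cA$, holomorphic in $\Lambda$. This function is covariant because it is the unique continuation of (\ref{mu}) that solves a covariant equation.

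Substituting it, we obtain invariant pure connection actions $S_\Lambda[\cA]$, with at most four derivatives of $\cA$, that are holomorphic in $\Lambda$ and reduce to (\ref{pure}) at $\Lambda=0$. Within the neighborhoods supplied by the implicit function theorem, their critical points with $u\neq0$ correspond one to one with the nondegenerate solutions of (\ref{plebeq}), with a chosen root. For $\Lambda\neq0$, Krasnov's action describes these same solutions. In this sector, its pole at $\Lambda=0$ is thus a consequence of the choice of connection.

\section{Domain of the pure connection action}\label{sec:domain}

We return to $\Lambda=0$ and examine the two conditions that were added to nondegeneracy. The first is the existence of a simple root. An invertible traceless $\Psi$ cannot have a triple eigenvalue, so it is of Petrov type I, II, or D. Its inverse has the same Jordan structure. By the Petrov classification~\cite{Stephani}, the roots of the quartic in (\ref{root}) then have multiplicities $(1,1,1,1)$, $(2,1,1)$, and $(2,2)$, respectively. The first condition therefore excludes exactly type D.

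The second condition is $Q\neq0$. On a solution we may compute $Q$ with $A$. The vector $m$ is an equivariant function of $\Psi$, so $Dm$ is linear in $D\Psi$. Since $F=\Psi\Sigma$, Eq.~(\ref{Q}) takes the form
\begin{equation}\label{Qquad}
Q=1+q(D\Psi),
\end{equation}
where $q$ is a quadratic form with coefficients depending on $\Psi$ and $\Sigma$. At a point, the values of $D\Psi$ allowed by the Bianchi identity $D\Psi^{ij}\wedge\Sigma_j=0$ form a vector space. On this space $Q$ is a polynomial equal to $1$ at the origin. Hence all our conditions hold on an open dense set of values of $(\Psi,D\Psi)$. This is the sense in which (\ref{pure}) describes the generic vacuum solution.

For explicit solutions another formula is more convenient. By (\ref{normal}) we have $\Sigma_n=F_m$, so the equation $n\cdot D\Sigma=0$ reads $dF_m=\beta\wedge F_m+\theta\wedge\Sigma_m$. It implies $d(\theta\wedge F_m)=(d\theta+\beta\wedge\theta)\wedge F_m$, and (\ref{key}) reduces to
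\begin{equation}\label{Ronshell}
R=\ii\,d(\theta\wedge F_m).
\end{equation}
This also provides a check of Sec.~\ref{sec:derivation}. Combining $M_{lm}=0$ with (\ref{Fshift}), (\ref{key}), and (\ref{Ronshell}) gives $\cM_{lm}=\kappa R$, which is the equation $C=4\kappa Q\mu^2$.

As an example, consider the diagonal Bianchi II vacuum solutions, which include Taub's Lorentzian metrics~\cite{Taub}. Let $d\sigma^1=-c\,\sigma^2\wedge\sigma^3$ and $d\sigma^2=d\sigma^3=0$. Take
\begin{equation}
A^1=\alpha_1\sigma^1,\qquad
\Sigma^1=E_1\,\sigma^2\wedge\sigma^3-E_2E_3\,d\tau\wedge\sigma^1,
\end{equation}
and cyclically, where $\alpha_i$ and $E_i$ depend on a time $\tau$ that is imaginary for Lorentzian metrics. Define $P_i:=\alpha_iE_i$ (no sum), $W:=\alpha_1\alpha_2\alpha_3$, and $b:=1-c\alpha_1^2/W$. Equations (\ref{plebeq}) give $Y=\mathrm{diag}(P_1/b,P_2,P_3)/W$ and, with a prime for $d/d\tau$,
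\begin{equation}\label{ode}
\begin{gathered}
P_1(P_2+P_3)+bP_2P_3=0,\qquad \alpha_1'/\alpha_1=P_2+P_3,\\
\alpha_2'/\alpha_2=P_1+bP_3,\qquad \alpha_3'/\alpha_3=P_1+bP_2,\\
P_1'=-P_2'=-P_3'=(1-b)P_2P_3.
\end{gathered}
\end{equation}
Put $s:=P_2+P_3$. Then $\Delta:=P_2-P_3$ and $h:=2P_1+s$ are constant, and
\begin{equation}\label{s}
s'=\frac12(s^2-2hs+\Delta^2),\qquad b=\frac{2s(s-h)}{s^2-\Delta^2}.
\end{equation}
The case $\Delta=0$ is of type D, so let $\Delta\neq0$.

Where the eigenvalues $Y_i$ are distinct, the normalized root obeys $n_1^2=1/[(Y_1-Y_2)(Y_1-Y_3)]$ and its cyclic permutations. On a slice of constant $\tau$ we have $\theta=-\ii\,n\cdot A$. Using $n\cdot m=0$, we find there $\theta\wedge F_m=\ii J\,\sigma^1\wedge\sigma^2\wedge\sigma^3$, with
\begin{equation}\label{J}
J=c\,\alpha_1^2n_1m_1=c\,\alpha_1^2Y_1n_1^2=-\frac{4c\,\alpha_1^2W\,s}{9s^2-\Delta^2}.
\end{equation}
All the forms $\sigma^i\wedge\sigma^j$ are closed, so (\ref{Ronshell}) gives
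\[
R=-J'\,d\tau\wedge\sigma^1\wedge\sigma^2\wedge\sigma^3.
\]
For $c\neq0$, Eqs.~(\ref{ode}) and (\ref{J}) yield
\begin{equation}
\frac{J'}{J}=2s+h+bs+\Big(\frac1s-\frac{18s}{9s^2-\Delta^2}\Big)s'.
\end{equation}
By (\ref{s}), this is a rational function of $s$ with residue $\Delta^2/2\neq0$ at $s=0$, and so it has finitely many zeros. Moreover, $s'=-2(1-b)P_2P_3$ does not vanish on a nondegenerate solution. Thus every nondegenerate solution with $c\Delta\neq0$ gives a regular critical point of (\ref{pure}), except at isolated times. For $c=0$, which gives the Kasner solutions, $J$ vanishes and so does $Q$.

\section{Hamiltonian analysis of the pure connection action}

The Lagrangian in (\ref{pure}) contains second derivatives of $\cA$, which could suggest extra degrees of freedom. We find its phase space by the covariant method~\cite{LW}, which applies to Lagrangians of any order. Let spacetime be $I\times\Omega$, where $I$ is a time interval and $\Omega$ is a closed 3-manifold with indices $a,b,c$. We consider the critical points described in Sec.~\ref{sec:derivation}. The Bianchi II solutions above provide examples on compact quotients of the Heisenberg group.

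Let $L$ and $L_1=\frac12Y_{ij}F^i\wedge F^j$ be the Lagrangians of (\ref{pure}) and (\ref{S1}). When all the fields in $L_1$ are expressed through $\cA$, Eqs.~(\ref{Fshift}) and (\ref{key}) give the identity
\begin{equation}\label{LL}
L=L_1+2\ii\kappa\,d(\theta\wedge F_m).
\end{equation}
The variation of $L_1$ is $d(\Sigma_i\wedge\delta A^i)$ plus terms linear in the field equations of $S_1$. Rewriting the latter in terms of $\delta\cA$ requires integrations by parts. The resulting boundary terms are linear in those equations and their derivatives, so they vanish on solutions. The presymplectic potential of (\ref{pure}) is therefore
\begin{equation}\label{potential}
\Theta=\int_\Omega d^3x\,\Pi^a{}_i\,\delta A_a{}^i+2\ii\kappa\,\delta\!\int_\Omega\theta\wedge F_m,
\end{equation}
where
\begin{equation}\label{momenta}
\Pi^a{}_i:=Y_{ij}B^{aj},\qquad B^{ai}:=\frac12\eta^{abc}F_{bc}{}^i,
\end{equation}
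and $\eta$ is the Levi-Civita symbol of $\Omega$. The last term of (\ref{potential}) is a total variation and does not contribute to the symplectic form. Hence $(A_a{}^i,\Pi^a{}_i)$ is a canonical pair.

The pullback of $D\Sigma=0$ to $\Omega$, the symmetry of $Y$, and the condition $\Tr Y^{-1}=0$ give, respectively,
\begin{align}
\mathcal{G}_i&:=D_a\Pi^a{}_i\approx0,\label{gauss}\\
\mathcal{V}_a&:=\Pi^b{}_iF_{ba}{}^i\approx0,\label{vector}\\
\mathcal{H}&:=\eta_{abc}\,\varepsilon_{ijk}\,\Pi^{ai}\Pi^{bj}B^{ck}\approx0.\label{scalar}
\end{align}
For the last two, note that (\ref{momenta}) implies $\mathcal{V}_a=\eta_{bac}Y_{ij}B^{bj}B^{ci}$ and $\mathcal{H}=2\det\Pi\,\Tr Y^{-1}$. These are Ashtekar's constraints for $\Lambda=0$, which are first class~\cite{Ashtekar}.

There are no further constraints. Take data with $\det\Pi\neq0$ and $\det B\neq0$ that satisfy (\ref{gauss})--(\ref{scalar}). As observed by CDJ~\cite{CDJ1}, the matrix defined by $B^{ai}=\Psi^{ij}\Pi^a{}_j$ is then symmetric and traceless. The existence of a simple root of $\Psi^{-1}$ is an open condition on the data. So is $Q\neq0$, because the Bianchi identity expresses the time derivative of $\Psi$ through its spatial derivatives. By Sec.~\ref{sec:derivation}, every solution of Plebanski's equations with such data gives a critical point of (\ref{pure}) near the initial slice.

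Up to the discrete choice of root, the constraint surface of (\ref{pure}) is therefore an open subset of Ashtekar's, with the same presymplectic form. Nine canonical pairs and seven first-class constraints leave two complex degrees of freedom per point. On this surface the new connection is $\cA_a=A_a-\kappa\,n\times D_an$, which depends on the momenta through $n$.

\section{Conclusion}

We have obtained a pure connection action, Eq.~(\ref{pure}), for complex general relativity with $\Lambda=0$. It follows from Plebanski's action by the invertible shift (\ref{shift}) and the elimination of auxiliary fields, and it has the symplectic structure and constraints of the Ashtekar formalism. This solves, for generic solutions, the problem left open in Ref.~\cite{CGM}. The same shift gives a family of pure connection actions that is regular at $\Lambda=0$, although we have a closed form only for the member with $\Lambda=0$. Lorentzian metrics are selected by the usual reality conditions on the 2-forms (\ref{Sigma}).

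The formulation has two costs. The Lagrangian contains $\cD\cF$ as well as $\cF$. Also, its domain is smaller than that of the CDJ action. Besides the solutions with $\det\Psi=0$, such as flat space, it omits those of type D, such as Schwarzschild and Kerr, and those with $Q=0$, such as Kasner. We do not know whether another choice of connection can cover all the nondegenerate solutions at once, or whether a similar shift exists for the real action of Ref.~\cite{Mitsou}.

\end{document}
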